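# The deterministic chaos game for tame iterated function systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrientos, Ghane, Malicet and Sarizadeh showed that backward minimality is necessary for the deterministic chaos game, and that it is sufficient for minimal systems of circle homeomorphisms. We prove that it is necessary and sufficient for every quasi-attractor of every tame system of open maps on a compact Hausdorff space. This covers projective and Möbius maps in all dimensions, convergence actions, homeomorphisms of graphs and dendrites, and products of these. For minimal tame systems of homeomorphisms we also determine the smallest sets the game can draw when it fails. Neither tameness nor openness can be dropped. In particular, the circle is the only closed connected manifold of positive dimension on which forward and backward minimality always suffice.

## 1. Introduction

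### 1.1. Definitions

Let $X$ be a nonempty compact Hausdorff space. An *iterated function system* (IFS) is a finite family of continuous maps $f_1,\dots,f_k:X\to X$. For a word $w=w_1\dots w_n$ put $f_w=f_{w_n}\circ\dots\circ f_{w_1}$. Let $\Gamma$ be the set of all $f_w$, including the identity.

Let $\Omega=\{1,\dots,k\}^{\mathbb N}$, with shift $\sigma$, and write
$$f^n_\omega=f_{\omega_1\dots\omega_n},\qquad \Phi(\omega,x)=(\sigma\omega,f_{\omega_1}(x)).$$
The *$\omega$-orbit* of $x$ is the sequence $(f_\omega^n(x))_n$. A sequence $\omega$ is *disjunctive* if it contains every finite word. It then contains every word infinitely often.

We follow the terminology of [BGMS].

* A nonempty closed set $A$ is *forward invariant* if $f_i(A)\subset A$ for all $i$. It is a *quasi-attractor* if, in addition, $\Gamma x$ is dense in $A$ for each $x\in A$. Strict and pointwise attractors are quasi-attractors. The IFS is *forward minimal* if $X$ is a quasi-attractor.

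* A forward invariant set $A$ is *backward minimal* if $Z=A$ is the only closed set $Z\subset A$ such that
$$\emptyset\ne A\cap g^{-1}(Z)\subset Z\quad\text{for all }g\in\Gamma. \tag{1}$$
This is the definition of [BGMS], applied to the IFS restricted to $A$. If the $f_i$ restrict to homeomorphisms of $A$, it says that their inverses are forward minimal on $A$.

* The *basin* $\mathcal B(A)$ of a quasi-attractor is the set of $x\in X$ with
$$\bigcap_m\overline{\{f_w(x):|w|\ge m\}}\subset A.$$
The left side is forward invariant, so this inclusion is an equality, as in [BGMS]. Clearly $A\subset\mathcal B(A)$.

* A quasi-attractor $A$ is *renderable* by the deterministic chaos game if, for every disjunctive $\omega$ and every $x\in\mathcal B(A)$, the closure of the $\omega$-orbit of $x$ contains $A$. By [BGMS, §3.1], this holds exactly when almost every $\omega$ works for all starting points simultaneously.

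### 1.2. Previous results

For a fixed starting point, almost every $\omega$ draws the attractor under very general hypotheses [BV, BLR]. Barrientos, Fakhari and Sarizadeh [BFS] asked whether the set of good sequences can be chosen independently of the starting point. This is known for:

* strongly fibred attractors [BL] and, more generally, well-fibred quasi-attractors, in which every proper compact subset has arbitrarily small images [BGMS];
* non-expansive systems [L, BGMS];
* systems containing the inverse of each generator [BGMS];
* systems containing a minimal homeomorphism [BFS];
* forward and backward minimal systems of circle homeomorphisms ([BFS] in the orientation-preserving case, [BGMS] in general).

Conversely, [BGMS] proves that backward minimality is necessary. Hence an IFS of circle homeomorphisms renders the circle if and only if it is forward and backward minimal.

To my knowledge, this is the best previous characterization. Its proof uses Antonov's synchronization theorem, which is specific to the circle, a limitation pointed out in [BFS]. Later work treats systems in which some sequence of compositions shrinks the space to a point [DM], and rates of convergence for contractive systems (see [CS] and its references).

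### 1.3. New results

The IFS is **tame** if, for every continuous $\varphi:X\to\mathbb R$ and every sequence $(g_n)$ in $\Gamma$, the sequence $(\varphi\circ g_n)$ has a pointwise convergent subsequence. The limit need not be continuous. This is the usual notion of tameness in topological dynamics; see [G, GM].

**Theorem A.** *Let $f_1,\dots,f_k$ be a tame IFS of open maps (for example, homeomorphisms) of a compact Hausdorff space, and let $A$ be a quasi-attractor. The following are equivalent.*

1. *$A$ is backward minimal.*
2. *For some $\omega\in\Omega$, the $\omega$-orbit of every $x\in A$ is dense in $A$.*
3. *$A$ is renderable.*
4. *For every disjunctive $\omega$ and every $x\in\mathcal B(A)$, the set of cluster points of $(\Phi^n(\omega,x))_n$ is $\Omega\times A$.*

The restrictions $f_i|_A$ need not be open or onto.

**Corollary B.** *Conditions 1–4 are equivalent for every quasi-attractor of an IFS consisting of:*

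* *(a) projective automorphisms of $\mathbb P^d(\mathbb K)$, where $\mathbb K$ is $\mathbb R$, $\mathbb C$ or any other local field; the induced maps of Grassmannians or flag varieties; or Möbius transformations of $S^d$;*
* *(b) homeomorphisms of a regular curve, such as the circle, a finite connected graph or a dendrite;*
* *(c) elements of a convergence group on a compact metric space, such as a hyperbolic group acting on its boundary;*
* *(d) coordinatewise maps of a finite product whose factors are of types (a)–(c).*

The circle theorem of [BFS, BGMS] is the case $X=A=S^1$ of the equivalence of 1–3. Condition 4 strengthens it even there, since [BGMS] obtains this conclusion only for well-fibred systems. The corollary also goes beyond well-fibred systems in higher dimensions. For example, a quasi-attractor of a projective IFS that properly contains a projective line is never well-fibred.

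Without tameness, backward minimality still reduces the problem to a local one. Say that a word $w$ *drives $x$ through $U$* if $f_v(x)\in U$ for some prefix $v$ of $w$, possibly empty.

**Theorem C.** *A quasi-attractor $A$ of any IFS of open maps is renderable if and only if it is backward minimal and the following holds. For every open $U$ meeting $A$, there is an open $O$ meeting $A$ such that, for each $g\in\Gamma$, some word drives all points of $g(O)\cap A$ through $U$.*

The next theorem describes what happens when backward minimality fails. Let $L(\omega,x)$ be the set of cluster points of the $\omega$-orbit of $x$.

**Theorem D.** *Let $f_1,\dots,f_k$ be a forward minimal IFS of homeomorphisms whose inverse IFS $f_1^{-1},\dots,f_k^{-1}$ is tame, as in any of the cases (a)–(d). Let $\omega$ be disjunctive. Then every $L(\omega,x)$ contains a quasi-attractor of the inverse IFS, and every such quasi-attractor equals $L(\omega,x)$ for some $x$.*

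Thus the inclusion-minimal sets that the game can draw are exactly the quasi-attractors of the inverse system.

Finally, both hypotheses of Theorem A are needed.

**Theorem E.**

1. *On every closed connected smooth manifold $M$ of dimension at least $2$, there is an IFS of smooth diffeomorphisms such that every sufficiently $C^1$-close IFS is forward and backward minimal but does not render $M$.*
2. *There is a tame, forward and backward minimal IFS of two continuous maps of a compact metric space which does not render that space.*

## 2. Immortal sets

In this section, fix a forward invariant set $A$, an open set $U\subset X$, and a word $\alpha$, possibly empty.

Say that a word $w$ *catches* $x\in X$ if $w=v\alpha v'$ for some words $v,v'$ with $f_v(x)\in U$. For empty $\alpha$, this means that $w$ drives $x$ through $U$. As in [BFS, BGMS], the aim is to find one word that catches every point of $A$.

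Put
$$K_w=\{x\in A: w\text{ does not catch }x\}.$$
This set is closed. If $u$ catches $x$, or $v$ catches $f_u(x)$, then $uv$ catches $x$. Hence
$$K_{uv}\subset K_u\cap f_u^{-1}(K_v). \tag{2}$$

Call a set $C\subset X$ **immortal** if $C\cap K_w\neq\emptyset$ for every word $w$. Thus $A$ is immortal exactly when no word catches all its points. Supersets of immortal sets are immortal. By (2),
$$C\text{ immortal}\ \Longrightarrow\ f_u(C\cap K_u)\text{ immortal, for every word }u. \tag{3}$$
In particular, every image of an immortal set under $\Gamma$ is immortal.

Call $C$ **negligible** if none of the sets $g(C)$, $g\in\Gamma$, is immortal. Subsets and $\Gamma$-images of negligible sets are negligible.

**Lemma 1.** *A finite union of negligible sets is negligible.*

*Proof.* Suppose that $C_1,C_2$ are negligible and $g(C_1\cup C_2)$ is immortal. Replacing $C_i$ by $g(C_i)$, we may assume that $C_1\cup C_2$ is immortal. Since $C_1$ is not immortal, there is a word $u$ with $C_1\cap K_u=\emptyset$. Then
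$$f_u(C_2)\supset f_u\big((C_1\cup C_2)\cap K_u\big).$$
The right side is immortal by (3), contradicting the negligibility of $C_2$. ∎

**Lemma 2.** *Suppose that the $f_i$ are open and that $A$ is backward minimal and immortal. Then, for any open sets $V_1,\dots,V_r\subset X$ meeting $A$, there is $h\in\Gamma$ such that all of $h(V_1),\dots,h(V_r)$ are immortal.*

*Proof.* Let $G$ be the union of all negligible open subsets of $X$, and put $Z=A\setminus G$. We check that $Z$ satisfies (1).

Let $g\in\Gamma$. Since $g$ is open, $g(G)\subset G$, and so $A\cap g^{-1}(Z)\subset Z$. The set $g(A)$ is compact and immortal. If it were contained in $G$, finitely many negligible sets would cover it, contradicting Lemma 1. Since $g(A)\subset A$, it follows that $A\cap g^{-1}(Z)\ne\emptyset$.

Backward minimality now gives $Z=A$. Thus no open set meeting $A$ is negligible, which is the case $r=1$.

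For the induction step, suppose that $h(V_1),\dots,h(V_{r-1})$ are immortal. The set $h(V_r)$ is open and meets $A$, so $h'h(V_r)$ is immortal for some $h'\in\Gamma$. The sets $h'h(V_j)$ with $j<r$ remain immortal by (3). ∎

The next lemma says that immortal sets cannot be arbitrarily small. We use the maximum norm on $\mathbb R^m$.

**Lemma 3.** *Suppose that $\Gamma x$ meets $U$ for every $x\in A$. Then there is a continuous map $\varphi:X\to\mathbb R^m$ such that every immortal set contains points $x,y\in A$ with $\|\varphi(x)-\varphi(y)\|\ge1$.*

*Proof.* If $f_v(x)\in U$, then $v\alpha$ catches $x$. Hence $\bigcap_wK_w=\emptyset$. By compactness there are words $w^1,\dots,w^m$ such that the open sets $X\setminus K_{w^j}$ cover $X$. Take a partition of unity $\chi_1,\dots,\chi_m$ with $\chi_j=0$ on $K_{w^j}$, and put $\varphi=(m\chi_1,\dots,m\chi_m)$.

Let $C$ be immortal and pick $x\in C\cap A$. For some $j$ we have $m\chi_j(x)\ge1$. Any $y\in C\cap K_{w^j}$ has the required property. ∎

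**Proposition 4.** *Suppose that the IFS is tame, the $f_i$ are open, $A$ is backward minimal, and $\Gamma x$ meets $U$ for every $x\in A$. Then some word catches every point of $A$.*

*Proof.* Suppose instead that $A$ is immortal, and take $\varphi$ from Lemma 3. We contradict tameness by a Cantor scheme, in the spirit of Rosenthal's $\ell^1$ theorem.

We construct elements $g_n\in\Gamma$, open sets $O_s\subset X$ indexed by finite binary strings $s$, and vectors $c_s\in\mathbb R^m$ for nonempty $s$. For every $s$ of length $n$ they will satisfy:

* (i) $g_n(O_s)$ meets $A$;
* (ii) $\overline{O_{s0}}\cup\overline{O_{s1}}\subset O_s$;
* (iii) $\|\varphi(g_n(x))-c_s\|<1/8$ for all $x\in O_s$, if $n\ge1$;
* (iv) $\|c_{s0}-c_{s1}\|\ge1$.

Start with $g_0=\mathrm{id}$ and $O_\emptyset=X$. Suppose that level $n$ has been constructed. The $2^n$ sets $g_n(O_s)$ are open and meet $A$. By Lemma 2 there is $h\in\Gamma$ such that, with $g_{n+1}=hg_n$, all the sets $g_{n+1}(O_s)$ are immortal.

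By Lemma 3, each $O_s$ contains points $x_{s0},x_{s1}$ such that $g_{n+1}(x_{sa})\in A$ for $a=0,1$, and the vectors $c_{sa}=\varphi(g_{n+1}(x_{sa}))$ satisfy (iv). Choose an open neighbourhood $O_{sa}$ of $x_{sa}$ small enough for (ii) and (iii). Then (i) holds at level $n+1$, and the construction is complete.

Now take any integers $1\le n_1<n_2<\cdots$. We choose strings $s_j$ of length $n_j$, each extending the previous one, such that
$$\|c_{s_{j+1}}-c_{s_j}\|\ge 1/2.$$
Take $s_1$ arbitrarily. Given $s_j$, extend it to any string $t$ of length $n_{j+1}-1$. By (iv), at least one of $t0$ and $t1$ can serve as $s_{j+1}$.

By (ii) and compactness, there is a point $x\in\bigcap_jO_{s_j}$. By (iii),
$$\|\varphi(g_{n_{j+1}}(x))-\varphi(g_{n_j}(x))\|>1/4\quad\text{for all }j.$$
So no subsequence of $(\varphi\circ g_n)$ converges pointwise. But tameness, applied successively to the $m$ coordinates of $\varphi$, yields such a subsequence. This is a contradiction. ∎

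Let $[\alpha]\subset\Omega$ be the set of sequences beginning with $\alpha$.

**Lemma 5.** *Let $A$ be a quasi-attractor, and suppose that a word $w$ catches every point of $A$. If $\omega$ is disjunctive and $x\in\mathcal B(A)$, then $\Phi^n(\omega,x)\in[\alpha]\times U$ for infinitely many $n$.*

*Proof.* The points of $X$ caught by $w$ form an open neighbourhood of $A$. By compactness and the definition of $\mathcal B(A)$, this neighbourhood contains $f^n_\omega(x)$ for all large $n$.

For infinitely many of these $n$, the sequence $\sigma^n\omega$ begins with $w$. For each such $n$, write $w=v\alpha v'$ with $f_v(f^n_\omega(x))\in U$. Then $\Phi^{n+|v|}(\omega,x)\in[\alpha]\times U$. ∎

## 3. Proofs of Theorems A, C and D

**Proof of Theorem A.**

*1 ⇒ 4.* Let $\alpha$ be a word and $U$ an open set meeting $A$. Since $A$ is a quasi-attractor, $\Gamma y$ meets $U$ for every $y\in A$. By Proposition 4 and Lemma 5, the sequence $\Phi^n(\omega,x)$ visits $[\alpha]\times U$ infinitely often. Hence every point of $\Omega\times A$ is a cluster point. There are no others, because $x\in\mathcal B(A)$.

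*4 ⇒ 3 ⇒ 2.* These implications are immediate.

*2 ⇒ 1.* This is the argument of [BGMS, §3.2], and it uses neither tameness nor openness. Let $Z\subset A$ be closed and satisfy (1). The compact sets $A\cap(f^n_\omega)^{-1}(Z)$ are nonempty and decrease with $n$. A point in their intersection has its whole $\omega$-orbit in $Z$. That orbit is dense in $A$, so $Z=A$. ∎

**Proof of Theorem C.** Suppose that $A$ is renderable. It is backward minimal by the preceding argument. Fix a disjunctive $\omega$ and an open $U$ meeting $A$. The open sets $(f_\omega^n)^{-1}(U)$ cover $A$, so a finite prefix of $\omega$ drives every point of $A$ through $U$. We may therefore take $O=X$.

Conversely, fix $U$ and let $\alpha$ be empty. The hypothesis says that some open set meeting $A$ is negligible. By Lemma 2, $A$ is not immortal. By Lemma 5, every disjunctive orbit starting in $\mathcal B(A)$ visits $U$. Since $U$ was arbitrary, $A$ is renderable. ∎

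**Proof of Theorem D.** Forward minimality of the given IFS means that $X$ is backward minimal for the inverse IFS.

Suppose that $L=L(\omega,x)$ contains no quasi-attractor of the inverse IFS. By Zorn's lemma, it then contains no nonempty closed set invariant under all the $f_i^{-1}$. Thus every orbit of the inverse semigroup meets the open set $U=X\setminus L$.

Apply Proposition 4 to the inverse IFS, with $A=X$ and $\alpha$ empty. We obtain a word $w_1\dots w_n$ such that, for every $y\in X$, one of the points
$$y_j=f_{w_j}^{-1}\circ\dots\circ f_{w_1}^{-1}(y),\qquad 0\le j\le n,$$
lies in $U$.

The reversed word $w_n\dots w_1$ occurs infinitely often in $\omega$. Let $t_1<t_2<\cdots$ be the positions where these occurrences end, and let $y$ be a cluster point of $(f_\omega^{t_i}(x))_i$. Then each $y_j$ is a cluster point of $(f_\omega^{t_i-j}(x))_i$, and so belongs to $L$. This contradiction proves the first assertion.

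Now let $Z$ be a quasi-attractor of the inverse IFS. The nonempty compact sets $(f^n_\omega)^{-1}(Z)$ decrease with $n$. For $x$ in their intersection, $L(\omega,x)\subset Z$. By the first assertion, $L(\omega,x)$ contains a quasi-attractor of the inverse IFS, which must be $Z$. ∎

## 4. Proof of Corollary B

All the maps are homeomorphisms, so only tameness needs checking. Tameness of these actions is known; see [G, §6] and [GM] for (a) and (b). For completeness, we show in each case that every sequence $(g_n)$ has a pointwise convergent subsequence.

**(a)** Represent $g_n$ by invertible matrices $T_n$. We prove by induction on $\dim V$ that, for each linear subspace $V$, every subsequence has a further subsequence converging pointwise on $\mathbb P(V)$. The case $V=0$ is trivial.

Rescale the maps $T_n|_V$ so that their norms stay in a compact subset of $(0,\infty)$. A subsequence converges to a nonzero linear map $T$ defined on $V$. Along it, $g_n$ converges on $\mathbb P(V)\setminus\mathbb P(\ker T)$. Now apply the induction hypothesis to $\ker T$.

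The other actions in (a) are restrictions of projective actions to closed invariant sets. For Grassmannians and flag varieties use the Plücker and Segre embeddings. For $S^d$ use the projectivized light cone.

**(b)** A regular curve is a metric continuum with a base of open sets having finite boundaries. Such a continuum is locally connected.

For each $j\geq 1$, cover $X$ by finitely many such sets of diameter less than $1/j$, and let $F_j$ be the union of their boundaries. Then $F_j$ is finite, and every connected set missing $F_j$ has diameter less than $1/j$.

Pass to a subsequence along which $g_n^{-1}(p)$ converges for every $p\in\bigcup_jF_j$. Let $E$ be the countable set of these limits. Pass to a further subsequence along which $g_n$ converges pointwise on $E$ and on a countable dense set $D$.

Let $x\notin E$ and fix $j$. Choose a connected neighbourhood $N$ of $x$ whose closure avoids the finitely many points $\lim_n g_n^{-1}(p)$, $p\in F_j$. For large $n$, the set $g_n(N)$ misses $F_j$ and so has diameter less than $1/j$. Since $N$ meets $D$,
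$$\limsup_{n,n'\to\infty}\operatorname{dist}(g_n(x),g_{n'}(x))\le2/j.$$
As $j$ is arbitrary, $(g_n(x))$ converges.

**(c)** By the definition of a convergence group, some subsequence either is constant or converges away from one point. A further subsequence converges at that point too.

**(d)** Extract subsequences one coordinate at a time. ∎

## 5. Proof of Theorem E

### 5.1. Manifolds of dimension $d\ge2$

Identify an open subset of $M$ with $\mathbb R\times\mathbb R^{d-1}$, with coordinates $(s,y)$. We use two standard facts. First, since $d\ge2$, the complement in $M$ of a compact convex subset of this chart is connected. Second, in a connected open subset of $M$, any point can be moved to any other by a smooth diffeomorphism compactly supported in that subset.

Let $B=[-1,1]\times\{|y|\le1\}$. Say that a diffeomorphism $f$ *crosses* $B$ if $f(B)\subset\mathbb R\times\{|y|<1\}$ and $f$ maps the faces $s=-1$ and $s=1$ of $B$ into $\{s<-1\}$ and $\{s>1\}$ respectively. This condition is $C^0$-open.

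**Step 1: an IFS whose generators all cross $B$ does not render $M$.**

This is the path-stretching argument familiar from topological horseshoes. If a path in $B$ joins the two faces, its image under a crossing map contains a subpath in $B$ joining them. By induction, for each $\omega$ and $n$, some point of $B$ has its first $n$ iterates along $\omega$ in $B$. By compactness, some whole $\omega$-orbit stays in $B$.

It remains to construct a robustly forward and backward minimal IFS of crossing maps. Fix a unit vector $e\in\mathbb R^{d-1}$ and put
$$a_0(s,y)=(3s,\ y/3),\qquad a_1(s,y)=(3s+1,\ (y+e)/3).$$
These are time-one maps of affine vector fields. Cutting off the fields gives smooth diffeomorphisms $h_0,h_1$ of $M$ that agree with $a_0,a_1$ on $B$ and are supported in a large closed ball $D$ of the chart. Both cross $B$.

We take $D$ to contain $B$ and
$$B'=a_0(B)=[-3,3]\times\{|y|\le1/3\}.$$
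Put $N=M\setminus D$.

**Step 2: generators acting minimally on $N$.**

Choose finitely many smooth vector fields that vanish on $D$ and span the tangent space at every point of $N$. For example, multiply a finite spanning family on $M$ by a smooth function whose zero set is $D$. Let $\psi_j^t$ be their flows, and set
$$\mathcal F_0=\{h_0\circ\psi_j^t:\ t=\pm1,\pm\sqrt2,\ \text{all } j\}.$$
Each map $h_0\circ\psi_j^t$ crosses $B$, preserves $N$, and equals $\psi_j^t$ on $N$.

Let $Z$ be a closed set invariant under all maps in $\mathcal F_0$, or under all their inverses. Since $\mathbb Z+\sqrt2\,\mathbb Z$ is dense in $\mathbb R$, the set $Z\cap N$ is invariant under all the flows. The group generated by the flows has open orbits in $N$, by the inverse function theorem. As $N$ is connected, it is a single orbit. Therefore
$$Z\cap N\ne\emptyset\ \Longrightarrow\ N\subset Z. \tag{4}$$

**Step 3: reaching $N$ in both time directions.**

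Let $S$ be the semigroup generated by all smooth diffeomorphisms crossing $B$. We claim that for each $z\in M$ there are $g,\tilde g\in S$ with
$$g(z)\in N,\qquad \tilde g^{-1}(z)\in N. \tag{5}$$

For the forward direction, a point of $B$ with $s\neq0$ leaves $B$ under iteration of $h_0$. If $s=0$, first apply $h_1$. So we may assume $z\notin B$. Choose a diffeomorphism $\kappa$ supported in $M\setminus B$ with $\kappa(z)\in N$. Then $h_0\circ\kappa$ crosses $B$ and sends $z$ into $N$.

For the backward direction, a point of $B'$ with $y\ne0$ leaves $B'$ under iteration of $h_0^{-1}$. A point $(s,0)\in B'$ is sent by $h_0^{-1}$ to $(s/3,0)\in a_1(B)$. Applying $h_1^{-1}$ then gives a point with $y=-e$, which is outside $B'$. So we may assume $z\notin B'$. Choose $\kappa$ supported in $M\setminus B'$ with $\kappa^{-1}(z)\in N$. Then $\kappa\circ h_0$ crosses $B$, and its inverse sends $z$ into $N$. This proves (5).

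Write $m(T)=\|T^{-1}\|^{-1}$, using a Riemannian metric on $M$. We can arrange in addition that
$$m(Dg(z))>1,\qquad m(D\tilde g^{-1}(z))>1. \tag{6}$$
Indeed, given $p\in N$ and $\lambda>0$, choose $\kappa$ supported in $N$ with $\kappa(p)=p$ and $D\kappa(p)=\lambda I$. The map $q_{p,\lambda}=h_0\circ\kappa$ crosses $B$ and equals $\kappa$ on $N$. Replace $g$ by $q_{g(z),\lambda}\circ g$ with $\lambda$ large. Replace $\tilde g$ by $\tilde g\circ q_{\tilde g^{-1}(z),\lambda}$ with $\lambda$ small.

**Step 4: conclusion.**

For fixed $g$ and $\tilde g$, conditions (5) and (6) are open in $z$. By compactness, there is a finite family $\mathcal F\supset\mathcal F_0$ of crossing maps whose semigroup contains suitable $g,\tilde g$ for every $z$.

A nonempty closed $\mathcal F$-invariant set meets $N$ by the first half of (5). It contains $N$ by (4), and hence equals $M$ by the second half of (5). The same argument, with the two halves exchanged, applies to the inverses. Thus $\mathcal F$ is forward and backward minimal.

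For robustness we use the first main theorem of [BFMS]:

> Suppose that finitely many $C^1$ diffeomorphisms of a compact manifold form a forward minimal IFS, and that for each $z$ some $g\in\Gamma$ satisfies $m(Dg^{-1}(z))>1$. Then every sufficiently $C^1$-close IFS is forward minimal.

By (6), this applies to both $\mathcal F$ and its inverse. So every IFS sufficiently $C^1$-close to $\mathcal F$ is forward and backward minimal. Its generators still cross $B$, so by Step 1 it does not render $M$. ∎

### 5.2. Maps that are not open

Let $\Omega=\{1,2\}^{\mathbb N}$ and $X=\Omega\sqcup\{*\}$, with $*$ isolated. Fix a disjunctive $\xi\in\Omega$. For $i=1,2$ define continuous maps by
$$f_i(*)=\xi,\qquad f_i(\eta)=\begin{cases}\sigma\eta,&\eta_1=i,\\ *,&\eta_1\ne i.\end{cases}$$

*The IFS is forward minimal.* Every $\Gamma$-orbit contains $*$ and all the points $\sigma^n\xi$.

*It is backward minimal.* Let $Z$ be a closed set satisfying (1) with $A=X$. It contains some $\eta\in\Omega$, because $*$ has preimages in $\Omega$. It therefore contains $w\eta$ for every word $w$, and hence contains $\Omega$. Finally, $\xi\in Z$ gives $*\in Z$.

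*It does not render $X$.* For any $\omega$, the $\omega$-orbit of the point $\omega\in X$ never visits the isolated point $*$.

*It is tame.* Consider a sequence of words $w^n$. After passing to a subsequence, either it is constant, or the lengths tend to infinity and the words converge letter by letter to some $\omega\in\Omega$. Only the second case needs an argument.

Suppose that $\eta\neq\omega$ first differs from $\omega$ at position $t$. For all large $n$ we have $f_{w^n}(\eta)=f_{v^n}(*)$, where $v^n$ is $w^n$ with its first $t$ letters removed. So, apart from finitely many terms, the sequence $(f_{w^n}(\eta))_n$ depends only on $t$. A diagonal argument over $t\in\mathbb N$ and the two remaining points $\omega$ and $*$ gives a pointwise convergent subsequence. ∎

## References

[BFMS] P. G. Barrientos, A. Fakhari, D. Malicet, A. Sarizadeh, *Expanding actions: minimality and ergodicity*, arXiv:1307.6054.

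[BFS] P. G. Barrientos, A. Fakhari, A. Sarizadeh, *Density of fiberwise orbits in minimal iterated function systems on the circle*, Discrete Contin. Dyn. Syst. 34 (2014); arXiv:1304.1445.

[BGMS] P. G. Barrientos, F. H. Ghane, D. Malicet, A. Sarizadeh, *On the chaos game of iterated function systems*, Topol. Methods Nonlinear Anal. 49 (2017), 105–132; arXiv:1506.07101.

[BL] M. F. Barnsley, K. Leśniak, *The chaos game on a general iterated function system from a topological point of view*, Internat. J. Bifur. Chaos 24 (2014).

[BLR] M. F. Barnsley, K. Leśniak, M. Rypka, *Chaos game for IFSs on topological spaces*, J. Math. Anal. Appl. 435 (2016); arXiv:1410.3962.

[BV] M. F. Barnsley, A. Vince, *The chaos game on a general iterated function system*, Ergodic Theory Dynam. Systems 31 (2011).

[CS] K. Caban, F. Strobin, *A non-logarithmic approach to the rate of convergence of the deterministic chaos game*, arXiv:2605.15830.

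[DM] L. J. Díaz, E. Matias, *Non-hyperbolic iterated function systems: semifractals and the chaos game*, arXiv:1808.10283.

[G] E. Glasner, *The structure of tame minimal dynamical systems for general groups*, Invent. Math. 211 (2018); arXiv:1707.00150.

[GM] E. Glasner, M. Megrelishvili, *Group actions on treelike compact spaces*, arXiv:1806.09876.

[L] K. Leśniak, *Random iteration for infinite nonexpansive iterated function systems*, Chaos 25 (2015), 083117.
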